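\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\fl}{\mathfrak l}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fr}{\mathfrak r}
\newcommand{\al}[1]{\mathfrak{#1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pd}{\partial}
\newcommand{\bw}{{\textstyle\bigwedge}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\case}[1]{\medskip\noindent{\it #1}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Span}{Span}

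\begin{document}

\title[Parabolics with small nilradicals]{Rigidity of parabolics with small nilradicals in simple finite dimensional Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Simple Lie superalgebras, cominuscule parabolic subalgebras, triangular decompositions, principal parabolic sets}
\subjclass[2020]{Primary 17B05; Secondary 17B22, 17B70}

\begin{abstract}
We classify the cominuscule parabolics of the complex simple finite dimensional Lie superalgebras without assuming that they are root subalgebras. We also prove that a parabolic set of roots is principal whenever it has a nilradical of nilpotency class at most four, and that the bound four is optimal.
\end{abstract}
\maketitle

\section{Introduction}

Every parabolic subalgebra of a complex simple Lie algebra is the nonnegative part of a $\Z$-grading. The cominuscule ones, whose nilradicals are abelian, correspond to the gradings with three terms. For Lie superalgebras the link between parabolics and gradings is weaker. Dimitrov, Futorny, and Grantcharov \cite{DFG} found parabolic sets of roots that are not \emph{principal}, that is, not cut out by a linear functional. They posed the problem of comparing the two notions for the superalgebras with nonsymmetric root systems.

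Grantcharov and Yakimov \cite{GY} classified the cominuscule parabolics of the simple finite dimensional Lie superalgebras among the \emph{root subalgebras}, the sums of a Cartan subalgebra and of entire root spaces. They deduced that each of these has a unique Levi decomposition and is principal. They also noted that natural examples such as $H(n)_{-1}\oplus H(n)_0$ are not root subalgebras, and asked for a treatment in a wider framework.

In this paper we remove the root subalgebra hypothesis, and we determine exactly how far the commutativity of the nilradical can be relaxed. Throughout, $\g$ is a complex simple finite dimensional Lie superalgebra. A subalgebra $\n\subseteq\g$ is \emph{nil} if $(\ad\n)^N\g=0$ for some $N$.

\begin{definition}\label{def}
A \emph{triangular decomposition} of $\g$ is a vector space decomposition $\g=\n^-\oplus\fl\oplus\n^+$ into subalgebras such that $\n^\pm$ are nil, $\n^+\ne0$, and $[\fl,\n^\pm]\subseteq\n^\pm$. We set $\p^\pm=\fl\oplus\n^\pm$. We call $\p^+$ a \emph{parabolic subalgebra} with \emph{Levi subalgebra} $\fl$ and \emph{nilradical} $\n^+$, and call it \emph{cominuscule} if $\n^+$ is abelian. The decomposition is \emph{graded} if $\n^-=\g_{<0}$, $\fl=\g_0$, $\n^+=\g_{>0}$ for a $\Z$-grading of $\g$.
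\end{definition}

No Cartan subalgebra or grading enters the definition of a triangular decomposition. It covers both the Levi decompositions of \cite{GY} and the parabolics defined by gradings, as in \cite{IO}.

\begin{theorem}\label{A}
A triangular decomposition of $\g$ is graded if $\n^+$ is abelian, and also if $\g$ is classical. If $\n^+$ is abelian and $\g_{\bar1}\neq 0$, it is conjugate under $\Aut\g$ to one of the decompositions in Theorems \ref{list}, \ref{WS}, and \ref{H}.
\end{theorem}

\begin{theorem}\label{B}
Let $\p^+$ be cominuscule. Then $\n^+$ is its only nonzero nil ideal. Any two triangular decompositions with parabolic subalgebra $\p^+$ have the same nilradical, and are conjugate by an automorphism of $\g$ that fixes it pointwise.
\end{theorem}

A root Levi subalgebra is determined by the nilradical, so Theorem \ref{B} contains the uniqueness theorem of \cite{GY}. For Cartan type superalgebras both theorems fail as soon as $\n^+$ has nilpotency class two (Examples \ref{ex1} and \ref{ex2}). For root subalgebras, however, principality survives much longer. With the conventions of \cite{GY}, recalled in \S\ref{signs}, we have:

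\begin{theorem}\label{C}
Let $P=L\sqcup N^+$ be a Levi decomposition of a parabolic set of roots of $\g$. If the nilradical $\n^+$ has nilpotency class at most $4$, then there is a functional $\Lambda$ with $L=\{\Lambda=0\}$ and $N^+=\{\Lambda>0\}$. In particular, $P$ is principal.

The bound is optimal. For every $n\ge6$, both $W(n)$ and $S(n)$ have a non-principal parabolic set of roots with a nilradical of class $5$.
\end{theorem}

The case of class one is the principality theorem of \cite{GY}. The second part shows that the two notions compared in \cite{DFG} differ for $W(n)$ and $S(n)$. Its example is in the spirit of the nonadditive probability order of Kraft, Pratt, and Seidenberg \cite{KPS}.

The gradings in our lists are known. After a change of sign they are the gradings of depth one, for which see Kac \cite{K2}, Leites, Poletaeva, and Serganova \cite{LPS}, and Alekseevsky and Santi \cite{AS}. What is new in Theorem \ref{A} is that no other decompositions exist. Our proof uses Kac's classification of simple Lie superalgebras \cite{K}, but not the lists of gradings. One entry corrects \cite{GY}, where $F(4)$ is stated to have no cominuscule parabolics. It has one, and it is a root subalgebra.

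Section \ref{general} contains the arguments that apply to all $\g$, including the deduction of Theorem \ref{B} from Theorem \ref{A}. Theorem \ref{A} is proved in Section \ref{classical} for the classical superalgebras and in Section \ref{cartan} for those of Cartan type. The first part of Theorem \ref{C} is proved in Section \ref{four}. Section \ref{examples} gives the examples that establish optimality.

All subspaces and submodules are $\Z/2\Z$-graded. We write $\al{spe}(n)$, $n\geq3$, for the simple periplectic superalgebra, and $S'(n)$ for Kac's $\widetilde S(n)$. The superalgebras $W(2)$, $S(3)$, $S'(2)$, and $H(4)$ are treated as the classical superalgebras to which they are isomorphic. We set $[1,n]=\{1,\dots,n\}$, $\ep_I=\sum_{i\in I}\ep_i$, $\xi_I=\prod_{i\in I}\xi_i$, and $\pd_i=\pd/\pd\xi_i$.

\section{Triangular decompositions and parabolic sets of roots}\label{general}

In this section we fix a triangular decomposition of $\g$. We give a criterion for it to be graded, place a maximal torus in $\fl$, and recall the language of root systems.

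\subsection{Abelian nilradicals.}

\begin{proposition}\label{basic}
Assume that $\n^+$ is abelian.

(i) The $\fl$-module $\n^+$ is irreducible, and $[\n^-,\g]\subseteq\p^-$.

(ii) The centralizer of $\n^+$ in $\g$ is $\n^+$. The normalizers of $\n^+$ and $\p^-$ are $\p^+$ and $\p^-$, respectively.

(iii) Let $D$ be an even derivation of $\g$ that preserves $\p^-$ and is the identity on $\n^+$. Then the eigenspaces of $D$ form a $\Z$-grading with $\n^+=\g_1=\g_{>0}$, $\fl=\g_0$, and $\n^-=\g_{<0}$.
\end{proposition}

\noindent{\bf Proof.}
(i) A nonzero $\fl$-submodule $X\subseteq\n^+$ is stable under $\p^+$. Simplicity and the PBW theorem give $\g=U(\n^-)X$. Identify $\n^+$ with $\g/\p^-$, and first let $X$ be the space of $\n^-$-invariants of $\g/\p^-$. It is nonzero because $\n^-$ is nil. Since $X+\p^-$ is $\n^-$-stable, it equals $\g$. Thus $[\n^-,\g]\subseteq\p^-$. For an arbitrary $X\neq0$ we now get $\g\subseteq X+\p^-$, so $X=\n^+$.

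(ii) We use the Weisfeiler filtration \cite{W}:
\[
\mathcal L_{-1}=\g,\qquad \mathcal L_0=\p^-,\qquad \mathcal L_{k+1}=\{x\in \mathcal L_k\mid[x,\g]\subseteq \mathcal L_k\}.
\]
Each $\mathcal L_k$ is $\p^-$-stable, so the last condition can be tested on $\n^+$ alone. The intersection of the $\mathcal L_k$ is a proper ideal, hence zero. An element of $\p^-$ that commutes with $\n^+$ lies in every $\mathcal L_k$, so it vanishes. This gives the centralizer.

If $x\in \mathcal L_1$ normalizes $\n^+$, then $[x,\n^+]\subseteq\n^+\cap\p^-=0$, so $x=0$. Since $\n^-\subseteq \mathcal L_1$ by (i), we get $\mathcal L_1=\n^-$, and the normalizer of $\n^+$ is $\p^+$. Finally, $\p^-$ is a maximal subalgebra by (i), and it is not an ideal.

(iii) The derivation $D$ preserves each $\mathcal L_k$ and acts by $1$ on $\mathcal L_{-1}/\mathcal L_0$. For $x\in \mathcal L_k$ and $v\in\n^+$ we have
\[
[Dx+kx,v]=(D+k-1)[x,v].
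\]
By induction, $D$ acts by $-k$ on $\mathcal L_k/\mathcal L_{k+1}$. Hence $D$ is diagonalizable, $\g_1=\n^+$, $\g_{\le0}=\p^-$, and $\g_{<0}=\n^-$. As $\g_0$ normalizes $\n^+$, it lies in $\p^+\cap\p^-=\fl$, and so equals $\fl$.
\hfill$\square$

\medskip
\noindent{\bf Proof of Theorem \ref{B}, assuming Theorem \ref{A}.}
A nil ideal of $\p^+$ acts trivially on the irreducible module $\n^+$. By Proposition \ref{basic}(ii) it lies in $\n^+$, so it is $0$ or $\n^+$. Hence two decompositions with parabolic subalgebra $\p^+$ have the same nilradical.

Both are graded. Their grading derivations commute with the respective Levi subalgebras, so they are scalar on $\n^+$. Normalize them to derivations $D$, $D'$ that are the identity on $\n^+$. Write $D'-D=\sum_k\delta_k$, where $\delta_k$ has degree $k$ for the grading given by $D$. Each $\delta_k$ kills $\n^+=\g_1$.

Let $k\le0$ and $j\le0$. If $\delta_k$ kills $\g_{j+1}$, then $\delta_k(\g_j)\subseteq\p^-$ commutes with $\n^+$ and hence vanishes. By descending induction, $\delta_k=0$ for $k\le0$.

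If $\delta_k$ is the lowest nonzero component, conjugating $D'$ by $\exp(\delta_k/k)$ removes it and changes only higher components. After finitely many such steps $D'$ becomes $D$. All the automorphisms used fix $\g_1$ pointwise.
\hfill$\square$

\subsection{The even part.}
Write $\g_{\bar0}=\fr\ltimes\al u$ with $\fr$ reductive and $\al u$ nil. For classical $\g$ we have $\al u=0$. For $\g$ of Cartan type, $\fr$ is the degree zero part $\al{gl}(n)$, $\al{sl}(n)$, or $\al{so}(n)$. Let $\ft$ be the standard Cartan subalgebra of $\fr$, and let $G\subseteq\Aut\g$ be the connected algebraic group with Lie algebra $\ad\g_{\bar0}$. A bar denotes the image in $\fr$ of the even part of a subalgebra.

\begin{lemma}\label{torus}
Assume that $\g$ is classical or that $\n^+$ is abelian. After conjugation by $G$ we have $\ft\subseteq\fl$. Moreover, for some $h\in\ft$ the spaces $\bar\n^-$, $\bar\fl$, $\bar\n^+$ are the sums of the eigenspaces of $\ad h$ in $\fr$ with negative, zero, and positive eigenvalues.
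\end{lemma}

\noindent{\bf Proof.}
The trace form of $\fr$ acting on the $\g_{\bar0}$-composition factors of $\g$ is nondegenerate. The subalgebra $\bar\n^\pm$ is an ideal of $\bar\p^\pm$ that acts by nilpotent operators, so it is orthogonal to $\bar\p^\pm$. Since $\fr=\bar\p^++\bar\n^-$, we get
\[
\dim\bar\n^+\le\operatorname{codim}\bar\p^+\le\dim\bar\n^-.
\]
By symmetry both are equalities. Thus $\bar\p^\pm=(\bar\n^\pm)^\perp$ and $\fr=\bar\n^-\oplus\bar\fl\oplus\bar\n^+$.

Choose a Borel subalgebra $\al b$ of $\fr$ with $\bar\n^+\subseteq[\al b,\al b]$. Then $\al b\subseteq\bar\p^+$. The same applies to $\bar\p^-$. Hence $\bar\p^\pm$ are opposite parabolic subalgebras of $\fr$ with common Levi subalgebra $\bar\fl$. This settles the classical case.

If $\n^+$ is abelian, the stabilizer of $\n^+$ and $\p^-$ in $G$ has Lie algebra $\fl_{\bar0}$ by Proposition \ref{basic}(ii). Its image in the reductive quotient of $G$ has full rank, so it contains a maximal torus of $G$.
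\hfill$\square$

\subsection{Sign functions.}\label{signs}
Let $\Delta$ be the set of roots of $\g$, and put $R=\Delta\cup(-\Delta)$. Following \cite{GY}, we regard the roots of $\al{psl}(n|n)$ as roots of $\al{gl}(n|n)$, those of $\al{spe}(n)$ as weights of $\al{gl}(n)$, and those of $S(n)$ and $S'(n)$ as roots of $W(n)$. For $\g\neq S'(n)$ the lattice spanned by $\Delta$ grades $\g$.

A \emph{sign function} is a map $s\colon R\to\{-,0,+\}$ with $s(-\alpha)=-s(\alpha)$ such that
\begin{equation}\label{sum}
\text{if $\alpha+\beta+\gamma=0$ in $R$, then the three signs are all $0$ or include both $+$ and $-$.}
\end{equation}
The sets $\widetilde P=\{s\ge0\}$ are exactly the subsets of $R$ that are closed under addition in $R$ and satisfy $\widetilde P\cup(-\widetilde P)=R$. So a parabolic set of roots with a Levi decomposition, in the sense of \cite{GY}, is given by a nonzero sign function:
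\[
P=L\sqcup N^+,\qquad L=\Delta\cap s^{-1}(0),\qquad N^\pm=\Delta\cap s^{-1}(\pm).
\]
Let $\n^\pm$ be the sums of the root spaces over $N^\pm$. Let $\fl$ be the sum of the Cartan subalgebra and the root spaces over $L$. These are subalgebras; for $S'(n)$ this is an additional requirement, which we impose. The $\n^\pm$ are nil by Jacobson's theorem on weakly closed sets. So we obtain a triangular decomposition of $\g$.

We call $s$ \emph{principal} if it is the sign of a real linear functional $\Lambda$. The functional can then be taken integral. We use the following known fact; see \cite[Proposition VI.7.20]{Bo} and \cite[Proposition 2.10]{DFG}.

\begin{proposition}\label{known}
Every sign function is principal if $R$ is the root system of a reductive Lie algebra or of one of $\al{gl}(m|n)$, $\al{osp}(m|2n)$, $D(2,1;\alpha)$, $F(4)$, $G(3)$.
\end{proposition}

This applies to every classical $\g$, since $R$ has type $A_{n-1}$ for $\al{psq}(n)$ and type $C_n$ for $\al{spe}(n)$.

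\section{Parabolics of classical Lie superalgebras}\label{classical}

Let $\g$ be classical. In \S\S\ref{mult1}--\ref{queer} we prove that every triangular decomposition of $\g$ is graded, and in \S\ref{listsec} we list the cominuscule ones. By Lemma \ref{torus} we may assume that $\ft\subseteq\fl$, so the three summands are $\ft$-stable. We say that their nonzero elements have \emph{signs} $-$, $0$, $+$. Since $\n^\pm\cap\ft=0$,
\begin{equation}\label{perp}
\text{if $x,y$ have signs $i,j$ and $0\ne[x,y]\in\ft$, then $i=-j$.}
\end{equation}

\subsection{$\g\ne\al{psl}(2|2),\ \al{spe}(4),\ \al{psq}(n)$.}\label{mult1}
Here $\ft$ is its own centralizer, and the other weight spaces of $\ft$ are one dimensional. So each root $\alpha$ has a sign $s(\alpha)$. We have $[\g^\alpha,\g^\beta]\ne0$ whenever $\alpha,\beta\in\Delta$ and $\alpha+\beta\in\Delta\cup\{0\}$. This is \cite[Proposition 2.5.5]{K} in the contragredient cases, and is immediate from the matrix realizations of $\al{psl}(n|n)$ and $\al{spe}(n)$.

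By \eqref{perp}, $s$ extends to an odd function on $R$. Up to an overall sign, every relation in \eqref{sum} has the form $\alpha+\beta=\gamma$ with $\alpha,\beta,\gamma\in\Delta$. So \eqref{sum} follows from $[\p^\pm,\n^\pm]\subseteq\n^\pm$ and $[\fl,\fl]\subseteq\fl$. By Proposition \ref{known} the decomposition is graded.

\subsection{$\g=\al{psl}(2|2)$ and $\g=\al{spe}(4)$.}
Now some odd weight spaces of $\ft$ are two dimensional. We say that such a space \emph{splits} if it is the sum of two lines with different signs. We show that, up to an automorphism, these lines are root spaces for the set $\Delta$ of \S\ref{signs}. The argument of \S\ref{mult1} then applies.

For $\al{psl}(2|2)$ write $\g_{\bar1}=\C^2\otimes\C^2\otimes Y$, where $\dim Y=2$ and $SL(Y)$ acts by automorphisms. The odd weights are $\pm\mu,\pm\nu$, where $\mu-\nu$ is an even root. Each odd weight $\lambda$ gives a decomposition $Y=Y^-_\lambda\oplus Y^0_\lambda\oplus Y^+_\lambda$.

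The bracket between the weights $\lambda$ and $-\lambda$ is the symplectic form of $Y$ times a nonzero element of $\ft$. By \eqref{perp}, these two weights split along the same pair of lines, or neither splits. If $\mu-\nu$ has sign $0$, then $\mu$ and $\nu$ give the same decomposition. Otherwise we may assume that its sign is $+$, and then
\[
Y_\nu^0\oplus Y_\nu^+\subseteq Y_\mu^+,\qquad Y^0_\mu\oplus Y^-_\mu\subseteq Y_\nu^-.
\]
If both $\mu$ and $\nu$ split, these inclusions are equalities of lines. So one pair of lines is adapted to all four weights, and $SL(Y)$ moves it to the standard pair.

For $\al{spe}(4)$, a typical two dimensional weight space has a basis $u,v$ of root vectors for $\ep_1+\ep_2$ and $-\ep_3-\ep_4$. The opposite one has a basis $u',v'$ for $\ep_3+\ep_4$ and $-\ep_1-\ep_2$. We have
\[
[au+bv,\,cu'+dv']=ad\,h_1+bc\,h_2
\]
with $h_1,h_2\in\ft$ linearly independent. If the first space splits, so does the second, by \eqref{perp}. Again by \eqref{perp}, each of the two lines of the first space then commutes with a line of the second. This forces $ab=0$ on it, so the lines are $\C u$ and $\C v$.

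\subsection{$\g=\al{psq}(n)$, $n\ge3$.}\label{queer}
The odd centralizer $\al h_{\bar1}$ of $\ft$ consists of the traceless diagonal matrices, and $[x,y]=2xy$ modulo scalars.

Suppose that $0\ne x\in\al h_{\bar1}\cap\n^\pm$. By \eqref{perp}, $xy$ is scalar for all $y\in\al h_{\bar1}\cap\p^\pm$. Taking $y=x$ shows that $x$ is invertible and $n$ is even. Hence $\al h_{\bar1}\cap\p^\pm=\C x$. Then $\al h_{\bar1}\cap\n^\mp$ has dimension $n-2\ge2$, which contradicts the same argument with the signs exchanged.

Thus $\al h_{\bar1}\subseteq\fl$. Since $[\al h_{\bar1},\g^\alpha_{\bar0}]=\g^\alpha_{\bar1}$, the decomposition is the one given by the element $h$ of Lemma \ref{torus}.

\subsection{The cominuscule decompositions.}\label{listsec}
We use the standard coordinates on root systems, as in \cite{GY}. Coordinates of $\Lambda$ that are not mentioned are zero.

\begin{theorem}\label{list}
Let $\g$ be classical with $\g_{\bar1}\ne0$. The following functionals define triangular decompositions with $\n^+$ abelian, and every such decomposition is conjugate under $\Aut\g$ to one of them.
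\begin{enumerate}
\item For $\al{sl}(m|n)$, $m\ne n$, and $\al{psl}(m|n)$, $m=n$: $\Lambda(\ep_i)=\Lambda(\delta_k)=1$ for $i\le m_0$, $k\le n_0$, where $(m_0,n_0)\ne(0,0),(m,n)$.
\item For $\al{osp}(m|2n)$, $m\ge2$: $\Lambda(\ep_1)=\pm1$. If $m$ is even, also $\Lambda(\ep_1)=\pm\frac12$ with all other coordinates $\frac12$.
\item For $D(2,1;\alpha)$: $\Lambda=1$ on two of the three positive even roots, and $\Lambda=0$ on the third.
\item For $F(4)$: $\Lambda(\ep_1)=\Lambda(\gamma)=1$, where $\pm\gamma$ are the roots of the summand $\al{sl}(2)$ of $\g_{\bar0}$.
\item For $\al{psq}(n)$: $\Lambda(\ep_i)=1$ for $i\le k$, where $0<k<n$.
\item For $\al{spe}(n)$: $\Lambda(\ep_n)=-1$; or $\Lambda(\ep_i)=\frac12$ for $i\le k$ and $\Lambda(\ep_i)=-\frac12$ for $i>k$, where $0\le k\le n$.
\end{enumerate}
There are no such decompositions for $\al{osp}(1|2n)$ and $G(3)$.
\end{theorem}

\noindent{\bf Proof.}
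The decomposition is given by a functional $\Lambda$. If $\n^+$ is abelian, Proposition \ref{basic}(i) lets us normalize $\Lambda$ so that its only positive value on $\Delta$ is $1$. Conversely, such a functional gives an abelian $\n^+$. So $\Lambda(\alpha)\in\{0,\pm1\}$ whenever $\pm\alpha\in\Delta$. We solve these conditions up to the Weyl group.

Cases (1) and (5) are immediate. For $\al{osp}(m|2n)$, the roots $2\delta_k$ give $\Lambda(\delta_k)\in\{0,\pm\frac12\}$. If one of these values is $\pm\frac12$, then $m$ is even, and the roots $\ep_i\pm\delta_k$ force all coordinates to be $\pm\frac12$. Otherwise exactly one $\Lambda(\ep_i)$ is nonzero.

For $D(2,1;\alpha)$, the odd roots $\frac12(\pm\gamma_1\pm\gamma_2\pm\gamma_3)$ force exactly two of the $\Lambda(\gamma_i)$ to be nonzero. For $F(4)$, at most one $\Lambda(\ep_i)$ is nonzero. The odd roots $\frac12(\pm\ep_1\pm\ep_2\pm\ep_3\pm\gamma)$ show that one is nonzero precisely when $\Lambda(\gamma)\ne0$. For $G(3)$, $\Lambda$ vanishes on the roots of $G_2$, and also on $\gamma$, because $\gamma/2$ is a root.

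For $\al{spe}(n)$, the roots $\pm\ep_i\pm\ep_j$ leave two options: all coordinates are $\pm\frac12$, or a single one is $\pm1$. The value $+1$ is excluded by the root $2\ep_i$.
\hfill$\square$

\medskip
In case (4) the roots of $\n^+$ are $\ep_1$, $\ep_1\pm\ep_2$, $\ep_1\pm\ep_3$, $\gamma$, and $\frac12(\ep_1\pm\ep_2\pm\ep_3+\gamma)$. This is the well known grading attached to Kac's Jordan superalgebra of dimension $(6|4)$.

\section{Cominuscule parabolics of Cartan type Lie superalgebras}\label{cartan}

In this section $\n^+$ is abelian. We assume that $\ft\subseteq\fl$, and take $h\in\ft$ as in Lemma \ref{torus}. In each case we produce the derivation required in Proposition \ref{basic}(iii).

\subsection{$\g=W(n)$, $S(n)$, and $S'(n)$.}
Here $n\ge3$ for $W(n)$, $n\ge4$ for $S(n)$, and $n\ge4$ is even for $S'(n)$. The superalgebra $S'(n)$ is spanned by $S(n)_{\ge0}$ and the elements $(1-\xi_{[1,n]})\pd_i$. When $\g=S'(n)$ we denote the latter by $\pd_i$ as well.

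\begin{theorem}\label{WS}
For $\g=W(n)$ and $\g=S(n)$, the triangular decompositions with $\n^+$ abelian are, up to $\Aut\g$, the gradings given by
\[
D=-\ad\sum_{i>k}\xi_i\pd_i\quad(0\le k<n)\qquad\text{and}\qquad D=\ad(\xi_n\pd_n).
\]
For $\g=S'(n)$ there are none.
\end{theorem}

\noindent{\bf Proof.}
The listed gradings have top degree $1$, so their positive parts are abelian.

Conversely, distinct elements of $\Delta\cup\{0\}$ have distinct restrictions to $\ft$. So for $W(n)$ and $S(n)$ every $\ad(\xi_i\pd_i)$ preserves the three summands. In all cases $\pd_i$ spans a weight space. Let $A$, $Z$, $B$ be the sets of indices $i$ for which $\pd_i$ lies in $\n^+$, $\fl$, $\n^-$, respectively. For $W(n)$ and $S(n)$ we note that
\begin{equation}\label{const}
\begin{gathered}
\text{a nonzero subspace stable under all $\ad\pd_z$, $z\in Z$, contains a nonzero}\\
\text{element whose coefficients do not involve the $\xi_z$, $z\in Z$.}
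\end{gathered}
\end{equation}

\case{Case 1: $A\ne\emptyset$.}
In $S'(n)$, $[\pd_i,\pd_i]$ is a nonzero multiple of $\xi_{[1,n]\setminus\{i\}}\pd_i$. So $\g\ne S'(n)$. If $a\in A$ and $b\in B$, then $\pd_a=[\pd_b,\xi_b\pd_a]\in\p^-$ by Proposition \ref{basic}(i), which is false. Hence $B=\emptyset$.

Let $D=-\ad\sum_{a\in A}\xi_a\pd_a$. The elements of $\n^+$ commute with all $\pd_a$, so their coefficients involve only the $\xi_z$. Thus the eigenvalues of $D$ on $\n^+$ lie in $\{0,1\}$. If $0$ occurred, then by \eqref{const} $\n^+$ would meet $\Span\{\pd_z\}\subseteq\fl$. Hence $D=1$ on $\n^+$.

\case{Case 2: $A=\emptyset$.}
If $B$ were empty, then $\n^+$ would be stable under all $\ad\pd_i$. It would contain an element with a nonzero constant term, and hence some $\pd_i$. So $B\ne\emptyset$.

For $b\in B$ put $\ft_b=\{x\in\ft\mid\ep_b(x)=0\}$. The root space of $\ep_b$ is $\xi_b\ft_b$, and $[\pd_b,\xi_bx]=x$ for $x\in\ft_b$. As $[\n^-,\p^-]\cap\ft=0$, this root space meets $\p^-$ trivially. So it lies in $\n^+$.

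Suppose that $b\ne b'$ are in $B$. By our bounds on $n$ we can choose $x\in\ft_b\setminus\ft_{b'}$ and $0\ne x'\in\ft_b\cap\ft_{b'}$. Then
\[
[\xi_bx,\xi_{b'}x']=\ep_{b'}(x)\,\xi_b\xi_{b'}x'\ne0,
\]
which is impossible in $\n^+$. Therefore $B=\{b\}$.

For $W(n)$ and $S(n)$ let $D=\ad(\xi_b\pd_b)$. Its eigenvalues are $0$ and $\pm1$. If an eigenvalue $\le0$ occurred in $\n^+$, then by \eqref{const} $\n^+$ would meet $\g\cap\Span\{\pd_b,\pd_z,\xi_b\pd_b\}\subseteq\p^-$. Hence $D=1$ on $\n^+$.

For $S'(n)$ take $z\in Z$. Then $\fl$ contains $[\pd_z,\pd_z]$, and so it contains $\xi_{[1,n]\setminus\{z\}}\pd_z$. Bracketing with the other $\pd_y$, $y\in Z$, gives $\xi_b\pd_z\in\fl$. But then $\pd_z=[\pd_b,\xi_b\pd_z]\in\n^-$, a contradiction.
\hfill$\square$

\subsection{$\g=H(n)$, $n\ge5$.}
Let $V$ be an $n$-dimensional space with a nondegenerate symmetric form, extended to the Poisson bracket $\{\,,\}$ on $\bw V$. We identify $\g$ with $\bigoplus_{k=1}^{n-1}\bw^kV$, with brackets taken modulo constants. Then $\fr=\bw^2V$, and $V$ acts by partial derivatives. Put $F^k=\bigoplus_{j\ge k}\bw^jV\subseteq\g$. Let $\eta_i,\eta_i^*\in V$, for $i\le m=\lfloor n/2\rfloor$, be dual vectors of weights $\ep_i,-\ep_i$.

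\begin{theorem}\label{H}
Up to $\Aut\g$, the triangular decompositions of $H(n)$ with $\n^+$ abelian are the following gradings:
\begin{enumerate}
\item $D=\deg_{\eta_1}-\deg_{\eta_1^*}$, with $\n^+=\eta_1\bw\big(\{\eta_1,\eta_1^*\}^\perp\big)$;
\item $D=2-\deg$, with $\n^+=V$;
\item for $n=2m$, $D=1-\deg_{\eta^*}$, with $\n^+=\bw(\eta_1,\dots,\eta_m)/\C$.
\end{enumerate}
\end{theorem}

Only the first of these is a decomposition into root subalgebras.

For a subspace $\al a\subseteq\g$, let $\gr\al a\subseteq \g$ be the span of the lowest degree terms of its elements. Let $V_-,V_0,V_+$ be the degree one parts of $\gr\n^-$, $\gr\fl$, $\gr\n^+$. The degree two parts are $\bar\n^-,\bar\fl,\bar\n^+$. The subalgebra $\gr\n^+$ is abelian, and $[\gr\p^\pm,\gr\n^\pm]\subseteq\gr\n^\pm$. In particular,
\begin{equation}\label{stable}
\text{if $V_0+V_-=V$, then $\gr\n^-$ is stable under all partial derivatives.}
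\end{equation}
We need the following form of the Darboux theorem.

\begin{lemma}\label{darboux}
There is an automorphism of $\g$ that fixes $\ft$ pointwise, preserves lowest degree terms, and moves $\n^+$ to a subalgebra containing $V_+$.
\end{lemma}

\noindent{\bf Proof.}
Choose odd weight vectors $f_i\in\n^+$ whose linear terms $v_i$ form a basis of $V_+$. The brackets $\{f_i,f_j\}$ are constants. Suppose that $f_i\equiv v_i+\varphi_i$ modulo higher terms, where $\varphi_i\in\bw^kV$ and $k\ge3$ is odd. Then
\[
\{v_i,\varphi_j\}+\{v_j,\varphi_i\}=0\quad\text{for all } i,j.
\]
By the Poincar\'e lemma for odd variables, $\varphi_i=\{v_i,\psi\}$ for some $\psi\in\bw^{k+1}V$. We may take $\psi$ of weight zero. The automorphism $\exp\{\psi,\cdot\}$ of the Poisson superalgebra acts on $\g$ and removes the terms $\varphi_i$. Now proceed by induction on $k$.
\hfill$\square$

\medskip
\noindent{\bf Proof of Theorem \ref{H}.}
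The three gradings have top degree $1$. For the converse, $\bar\n^+$ is abelian, so it is zero or a cominuscule nilradical of $\al{so}(n)$. Up to the action of $O(n)$ and rescaling $h$, there are three cases.

\case{Case 1: $h$ has eigenvalues $1,0,\dots,0,-1$ on $V$.}
The space $\gr\n^+$ commutes with $\bar\n^+$. So it lies in the sum of the top $h$-eigenspaces of the irreducible $\fr$-submodules of $\g$. None of these submodules is trivial, so their top eigenvalues are positive. The eigenvalues of $h$ on $\g$ are $0$ and $\pm1$. Thus $\ad h=1$ on $\gr\n^+$, and therefore on $\n^+$. This gives (1).

\case{Case 2: $h=0$.}
Each of $V_\pm$, $V_0$ is $0$ or $V$. Suppose that $V_+=0$, so that $\n^+\subseteq F^3$. Then $V_0=0$, since a nonzero graded subspace stable under all partial derivatives meets $V$. The space $F^{n-1}$ commutes with $\n^+$ and is $\fl$-stable. By Proposition \ref{basic} it equals $\n^+$. But its centralizer contains $F^3\ne F^{n-1}$, a contradiction.

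So $V_+=V$, and by Lemma \ref{darboux} we may assume that $V\subseteq\n^+$. Since $V$ is its own centralizer, $\n^+=V$. Its normalizer is $\p^+=V\oplus\bw^2V$. If $V_0+V_-=V$, then \eqref{stable} and $\bar\n^-=0$ give $\gr\n^-\subseteq V$. This is impossible, because $\dim\n^-=2^n-2-n-\binom n2>n$. Hence $\p^-\subseteq F^2$, with equality by dimension. This gives (2).

\case{Case 3: $n=2m$, and $h$ acts by $\frac12$ on $U=\Span\{\eta_i\}$ and by $-\frac12$ on $U^*=\Span\{\eta_i^*\}$.}
Here $\bar\n^+=\bw^2U$, $\bar\fl=\al{gl}(U)$, and $\bar\n^-=\bw^2U^*$. The space $V_+$ is $\bar\fl$-stable and commutes with $\bar\n^+$, so it is $0$ or $U$.

Suppose that $V_+=0$. Then $[V_0,\bar\n^+]=0$, so $V_0\subseteq U$. Let $X$ be the $\frac12$-eigenspace of $h$ in $F^{n-1}$. It commutes with $\bar\n^+$ and with $F^3$, and hence with $\n^+$. By Proposition \ref{basic}, $X\subseteq\n^+$ and $\n^+=U(\fl)X$.

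The space $X$ is stable under $\fl\cap F^2$. This subalgebra has a complement in $\fl$ spanned by vectors $v_i$ of $h$-weight $\frac12$. By the PBW theorem, the $1$-eigenspace of $h$ in $\n^+$ is $\sum_i[v_i,X]\subseteq F^{n-2}$. Since $n-2>2$, this contradicts $\bar\n^+\ne0$.

So $V_+=U$, and we may assume that $U\subseteq\n^+$. The centralizer of $U$ is $\bw U/\C+U^*$. Therefore $\n^+\subseteq\bw U/\C$, and equality holds by Proposition \ref{basic}(ii). The normalizer $\p^+$ consists of the elements of degree at most one in the $\eta_i^*$. The weight $-\ep_i$ does not occur in $\n^+$, so $\eta_i^*\in\fl$ for all $i$.

Thus $V_0+V_-$ is $U^*$ or $V$. In the second case, \eqref{stable} and $\bar\n^-=\bw^2U^*$ give $\gr\n^-\subseteq U+\bw U^*/\C$. This is impossible, because for $m\ge3$
\[
\dim\n^-=2^m(2^m-m-1)-1>2^m+m-1.
\]
So the linear terms of the elements of $\p^-$ lie in $U^*$.

Let $\pi\colon\g\to\bw U/\C$ be the map that sets all $\eta_i^*$ to zero. It commutes with $\ad\eta_i^*=\pm\pd/\pd\eta_i$. So $\pi(\p^-)$ is stable under these derivatives and contains no nonzero linear element. Hence $\pi(\p^-)=0$, and $\p^-=\ker\pi$ by dimension. The derivation in (3) preserves $\ker\pi$ and is the identity on $\n^+$.
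\hfill$\square$

\medskip
This completes the proofs of Theorems \ref{A} and \ref{B}.

\section{Parabolic sets of roots with nilradicals of class at most four}\label{four}

Let $s$ be a sign function whose nilradical $\n^+$ has class at most $4$. We prove that $s$ is principal. For classical $\g$ this is Proposition \ref{known}. The case of $S'(n)$ reduces to that of $S(n)$, since passing to the associated graded superalgebra does not increase the class. We treat $W(n)$ and $S(n)$ in \S\S\ref{types}--\ref{cases}, and $H(n)$ in \S\ref{Hfour}.

\subsection{Atoms and types.}\label{types}
The set $R$ consists of the vectors $\pm(\ep_I-\ep_j)$ with $j\notin I$, and $\pm\ep_I$ with $1\le|I|\le r$. Here $r=n-1$ for $W(n)$ and $r=n-2$ for $S(n)$.

If $s(\ep_z)=0$, deleting the $z$-th coordinate does not change the sign of a root. So $s$ descends to a sign function on a system of the same shape on the remaining indices, with $r$ equal to their number. (If $\g=S(n)$ and $z$ is the only such index, give $\ep_{[1,n]\setminus\{z\}}$ the sign of $\ep_{[1,n]\setminus\{z\}}-\ep_z$. Condition \eqref{sum} persists, because $s(\ep_K-\ep_z)=s(\ep_K)$ for the smaller sets $K$.) We may therefore assume that $s(\ep_i)\ne0$ for all $i$. Then $r\ge n-2$, and $r\ge2$ apart from the trivial case $n=1$.

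Call $-\ep_i$ an \emph{$A$-atom} if its sign is $+$, and call $\ep_i$ a \emph{$B$-atom} if its sign is $+$. Write $x\succ y$ or $x\sim y$ when $s(x-y)$ is $+$ or $0$. The atoms of each kind are totally preordered. We call the equivalence classes \emph{types}. The $A$-types are denoted by $a\prec b\prec c\prec\cdots$ and the $B$-types by $e\prec f\prec\cdots$. Let $\mu$ be the number of atoms of type $a$.

Let $\bar R$ be the set of nonzero images of $R$ in the free abelian group on the types. Replacing an atom by an equivalent one, or cancelling two equivalent atoms, adds a root of sign $0$. So $s$ descends to $\bar R$. Three elements of $\bar R$ with zero sum lift, one type at a time, to three roots with zero sum. So \eqref{sum} holds in $\bar R$.

The images of the elements of $\Delta$ have the form $j+E-I$. Here $I$ is a sum of $A$-atoms, $E$ is a sum of $B$-atoms, and $j$ is an $A$-atom, zero, or minus a $B$-atom. Removing atoms from $I$ or $E$ does not lead outside $\bar R\cup\{0\}$.

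We must assign positive real values to the types so that every element of $\bar R$ gets its sign. We normalize $a=1$. An element is \emph{forced} if it is a sum of two elements whose signs are already accounted for and are not opposite. Forced elements need no further attention.

We assign the values one type at a time. Let $z$ be the last type. If $z-F\in\bar R$ and $F$ does not involve $z$, we call $F$ a \emph{form}. Two forms are \emph{linked} if they are joined by a $\preceq$-monotone chain of forms whose successive differences lie in $\bar R$. The order of linked forms is respected by their numerical values. By \eqref{sum} it is also respected by the signs $s(z-F)$. This has three consequences.
\begin{itemize}
\item If all forms are linked, a value of $z$ exists that gives every $z-F$ its sign.
\item More generally, it suffices that each total preorder refining the links be realized by some admissible values of the other types.
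\item A form linked above some $F\succeq z$, or below some $F\preceq z$, has a forced sign and may be omitted.
\end{itemize}
In the lists below, a form that requires more atoms than exist is simply absent.

\subsection{Consequences of the bound on the class.}

\begin{lemma}\label{chain}
Let $\gamma_1,\dots,\gamma_k$ be roots of the form $\ep_I-\ep_p$, with $p$ fixed and $p\notin I$. If $\gamma_1$ and all $\gamma_{i+1}-\gamma_i$ lie in $N^+$, then $\n^+$ has class at least $k$.
\end{lemma}

\noindent{\bf Proof.}
A difference $\gamma_{i+1}-\gamma_i$ is $\ep_J-\ep_j$ or $\ep_J$, and does not involve $p$. In the first case take the root vector $\xi_J\pd_j$. In the second take $\xi_J\xi_p\pd_p$ in $W(n)$, and $\xi_J(\xi_p\pd_p-\xi_l\pd_l)$ with $l\notin J\cup\{p\}$ in $S(n)$. Its bracket with the vector $\xi_I\pd_p$ of root $\gamma_i$ is a nonzero vector of root $\gamma_{i+1}$.
\hfill$\square$

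\medskip
Suppose that $A$-atoms exist. Let $t$ be a largest one, and let $M$ be the sum of $t$ and all $B$-atoms. A \emph{chain} is a sequence
\[
M\to S_1\to\dots\to S_k=0,
\]
where each $S_i$ is a sum of distinct atoms other than $t$, and the difference along each arrow lies in $N^+$. Lemma \ref{chain}, applied to $\gamma_i=M-S_i$, shows that \emph{no chain has five or more arrows}.

Number the types of each kind $1,2,\dots$ in increasing order, and let $\rk$ be the resulting additive function. In a sum $S$, replace a smallest atom of either kind by one of the preceding type, or delete it if its number is $1$. Repeating this leads from $S$ to $0$ in $\rk S$ arrows. In particular, $\rk M\le4$.

\subsection{$\g=W(n)$ and $\g=S(n)$.}\label{cases}
Since $\rk M\le 4$, the following six cases are exhaustive.

\case{Case 1: there are no $B$-atoms.}
All elements of $\bar R$ are forced except $\pm(j-I)$, where $I$ consists of types lower than $j$. With at most two types, the forms $pa$ are linked. Suppose there are three or four types, and let $z$ be the largest. A relation $I\prec z$ gives a chain with $1+\rk I$ arrows. So the forms of rank $4$ are $\succeq z$, and those of higher rank may be omitted.

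With three types, the remaining forms are $pa$ for $p\le4$, and $b$, $a+b$, $2a+b$, $2b$. They are linked, except for $2b$ and $3a$ when $b\prec2a$. In that case $b$ ranges over $(1,2)$, and all three relations between $2b$ and $3$ occur.

With four types, the forbidden chains
\[
z\to c\to b\to2a\to a\to0,\qquad z\to c\to a+b\to b\to a\to0
\]
show that $b\preceq2a$ (if $\mu\ge2$) and $c\preceq a+b$. So the admissible values satisfy $1<b<c\le b+1$. The sign of $c-b-1$ is prescribed, and so are those of $b-2$ and $c-2$ if $\mu\ge2$.

The new forms $c$ and $a+c$ are linked to all the others, except possibly $a+c$ to $2b$. If $b\sim2a$, then $2b\sim2a+b$ and all forms are linked. Otherwise we must place $2b-1$ relative to $2$ and $c$. Choose $b\in(1,2)$ so that $2b-1$ has the required relation to $2$. Both numbers lie in $(b,b+1)$. So if $c\prec a+b$, we can place $c$ anywhere relative to them. If $c\sim a+b$ and $\mu\ge2$, then $2b\prec2a+b\sim a+c$ is a link. If $c\sim a+b$ and $\mu=1$, we choose $b>1$ so that $2b$ has the required relation to $b+2$.

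\case{Case 2: there are no $A$-atoms.}
With at most two types, argue as in Case 1. Suppose there are at least three. Fix an atom $\ep_p$ of type $e$. Number the types of the other atoms among themselves, and let $\sigma$ be the rank of their sum. Reverse the sequence of arrows from this sum to $0$ and apply Lemma \ref{chain}. This shows that the class is at least $\sigma-1$, and at least $\sigma$ if $\ep_p$ is the only atom of type $e$.

If there were another atom of type $e$, we would have $\sigma\ge6$. So there is none, and $\sigma\le4$. The atoms are therefore $e,f,z$ or $e,f,f,z$, with $f\prec z$. The forms $e\prec f\prec e+f\prec2f\prec e+2f$ are linked.

\case{Case 3: the types are $a$ and $e$.}
Up to sign, the elements that are not forced are $pe-qa$. Here $(p,q)$ ranges over a set $\Omega\subseteq\Z_{\ge0}^2$ that is closed under decreasing the coordinates.

Start with $u=(1,0)$ and $v=(0,1)$, which have signs $+$ and $-$. While $u+v$ lies in $\Omega$ and has nonzero sign, let it replace whichever of $u,v$ has the same sign. When this stops, choose the values so that $u+v$ has value $0$. Then all the vectors met along the way get their correct signs.

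If $u+v\notin\Omega$, the open cone spanned by $u,v$ does not meet $\Omega$. If $u+v\in\Omega$, it has sign $0$ and divides that cone in two. In either case every point of $\Omega$ is a nonnegative integer combination of two vectors met along the way whose signs are not opposite. The partial sums lie in $\Omega$, so its sign is forced.

\case{Case 4: the types are $a\prec b$ and $e$, or $a$ and $e\prec f$, and each $B$-type has one atom.}
Put $(y,z)=(b,e)$ in the first situation and $(y,z)=(e,f)$ in the second.

In the first situation, suppose there are two atoms of type $b$. The forbidden chain $M\to a+e\to e\to b\to a\to0$ gives $e\preceq b$, so forms containing $b$ more than once may be omitted. In the second situation, $f\succ e$ lets us omit the forms $e-pa$ with $p>0$. Apart from forms linked below $0$, there remain
\[
pa,\quad pa+y,\quad pa-y\qquad(p\ge0),
\]
and $b-a$ in the first situation. Let $u\ge0$ be maximal with $y\succeq ua$.

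If $y\sim ua$, all forms are linked. Suppose next that $y\succ ua$ and $(u+1)a-y\notin\bar R$. Then $y$ ranges over $(u,\infty)$, and the forms $pa-y$ lie below $0$. The only pair that can be unlinked is $b-a$, $ua$, and all three relations occur for it.

Finally let $ua\prec y\prec(u+1)a$, so that $y$ ranges over $(u,u+1)$. All forms other than the $pa-y$ are linked to each other. The form $pa-y$ lies below $0$ if $p\le u$. If $p>u$, it is linked strictly between $(p-u-1)a$ and $(p-u)a$. These two are forms: in the first situation $p-u\le\mu-1\le r-1$, and in the second $p+2\le r$. The interval between them contains at most one other form, of the shape $qa+y$. The order of $qa+y$ and $pa-y$ is that of $y$ and $u+\frac12$, so it can be prescribed. This suffices, because $z$ lies in at most one such interval.

\case{Case 5: the types are $a\prec b$ and $e$, with two atoms of type $e$.}
The forbidden chains
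\[
M\to a+2e\to2e\to e\to a\to0,\qquad M\to2a+2e\to a+2e\to2e\to e\to0
\]
give $e\preceq a$, and $b\preceq2a$ if $\mu\ge2$.

We also have $a+e\preceq b$. To see this, index the variables by atoms. If $a+e\succ b$, then $\xi_t\xi_e\pd_a$ and $\xi_a\pd_t$ lie in $\n^+$, and
\[
[\xi_a\pd_t,[\xi_a\pd_t,\xi_t\xi_e\pd_a]]=-2\,\xi_a\xi_e\pd_t.
\]
This is a root vector for $M-(a+e)$. The two further arrows $a+e\to e\to0$ give class at least $5$.

Take $z=b$. The elements in which $b$ has coefficient $\le-2$ are forced to be negative; for instance $a+2e-2b=(a+e-b)+(e-b)$. The forms that cannot be omitted are
\[
a+e\prec a+2e,\qquad2a-2e\prec2a-e\prec2a,\qquad3a-2e.
\]
If $\mu=1$, only the first two are present. Let $\mu\ge2$. Then $r\ge3$, so $2e-a\in\bar R$.

If $e\sim a$, then $b\sim2a$ and all signs are forced. If $2e\sim a$, all forms are linked. If $e\prec a\prec2e$, the only unlinked pair is $a+e$, $3a-2e$. Its order is that of $e\in(\frac12,1)$ and $\frac23$.

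Let $2e\prec a$, so that $e\in(0,\frac12)$. Then $a+e\prec2a-e$ and $a+2e\prec2a\prec3a-2e$. There are three possibilities.
\begin{itemize}
\item If $b\sim a+e$, only the order of $a+e$ and $2a-2e$ matters. It is that of $e$ and $\frac13$.
\item If $b\succeq2a-e$, only the order of $a+2e$ and $2a-e$ matters. It is again that of $e$ and $\frac13$.
\item Otherwise $a+e\prec b\prec2a-e$. The lines $b=1+2e$ and $b=2-2e$ cross at the interior point $(b,e)=(\frac32,\frac14)$ of this region, so all pairs of signs occur.
\end{itemize}

\case{Case 6: the types are $a\prec b\prec c$ and $e$, with one atom of type $e$.}
The forbidden chains
\begin{align*}
&M\to b+e\to a+e\to e\to a\to0, &&M\to b+e\to a+e\to b\to a\to0,\\
&M\to b+e\to2a+e\to a+e\to e\to0, &&M\to a+b+e\to b+e\to a+e\to e\to0
\end{align*}
give $e\preceq a$, $a+e\preceq b$, $b\preceq2a$ (if $\mu\ge2$), and $c\preceq a+b$. The signs that do not involve $c$ are then forced by those of $a-e$, $b-a-e$, $2a-b$, and $b+e-2a$.

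Take $z=c$. Among the images of $\Delta$ in which $c$ has a negative coefficient, all but $b+e-c$ are forced to be negative. Every form $I$ with $\rk I\ge3$, and every form $I-e$ with $\rk I\ge4$, is linked weakly above $a+b$. Since $b\prec c\preceq a+b$, the forms that cannot be omitted are
\[
b,\quad2a-e,\quad2a,\quad a+b-e,\quad3a-e,\quad a+b,\qquad\text{and}\qquad b+e.
\]
The first six are linked to each other, and $2a-e\prec2a\preceq a+b-e\preceq3a-e$. The form $b+e$ is linked to $b$, $2a$, and $a+b$.

If $\mu=1$, only the pair $b+e$, $a+b-e$ remains. It is linked through $b$ if $e\sim a$. Otherwise its order is that of $e\in(0,1)$ and $\frac12$.

Let $\mu\ge2$. If $b+e\sim2a$, all forms are linked. If $b+e\prec2a$, we must prescribe the sign of $b+2e-2$. When $b\sim a+e$, let $e$ vary around $\frac13$. When $b\succ a+e$, take $e=\frac14$ and let $b$ vary around $\frac32$.

If $b+e\succ2a$, we must place $b+e$ relative to $a+b-e\preceq3a-e$. These relations are the signs of $2e-1$ and $b+2e-3$.
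\begin{itemize}
\item If $b\sim a+e$ and $b\sim2a$, both forms are tied with $2a$, and so are linked to $b+e$.
\item If $b\sim a+e$ and $b\prec2a$, then $a+b-e\sim2a$. Let $e\in(\frac12,1)$ vary around $\frac23$.
\item If $b\succ a+e$ and $b\sim2a$, the two forms are tied. Let $e\in(0,1)$ vary around $\frac12$.
\item If $a+e\prec b\prec2a$, take $b=\frac95$. As $e$ runs over $(\frac15,\frac45)$ it passes $\frac12$ and $\frac35$, so all five positions occur.
\end{itemize}
This completes the proof for $W(n)$ and $S(n)$.

\subsection{$\g=H(n)$.}\label{Hfour}
Here $R=\Delta$ consists of the nonzero vectors $\sum k_i\ep_i$ with $k_i\in\{0,\pm1\}$. Discard the indices with $s(\ep_i)=0$. After changing signs of coordinates, we may assume that the remaining $\ep_i$ have sign $+$. Regard them as atoms of a single kind, and pass to types as before.

Put $\eta_S=\prod_{i\in S}\eta_i$. For $i\in S$ and $j\notin S$, we have
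\[
\{\eta_j\eta_i^*,\eta_S\}=\pm\eta_{(S\setminus\{i\})\cup\{j\}},\qquad\{\eta_j\eta_i\eta_i^*,\eta_S\}=\pm\eta_{S\cup\{j\}}.
\]
Reversing the sequence of arrows from the sum of all atoms to $0$ shows that the class of $\n^+$ is at least the rank of that sum. Three types would give rank at least $6$. So there are at most two types, and the argument of Case 3 applies. The first part of Theorem \ref{C} is proved.
\hfill$\square$

\section{Optimality}\label{examples}

The first two examples show that Theorems \ref{A} and \ref{B} do not extend to nilradicals of class two. The third proves the second part of Theorem \ref{C}.

\begin{example}\label{ex1}
Grade $\g=W(4)$ by $\Lambda(\ep_1,\dots,\ep_4)=(1,-1,-1,-1)$. Then $\n^+=\g_1\oplus\g_2$ has class two, and
\[
\g_0=(\al{gl}(1)\oplus\al{gl}(3))\ltimes\xi_1W(\xi_2,\xi_3,\xi_4)_1.
\]
The abelian ideal on the right is the direct sum of the following two ideals of $\g_0$:
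\[
\al a=\xi_1S(\xi_2,\xi_3,\xi_4)_1,\qquad \al b=\Span\Big\{\xi_1\xi_i\sum_{j\ge2}\xi_j\pd_j\;\Big|\;i\ge2\Big\}.
\]
So $\n^-=\g_{<0}\oplus\al b$, $\fl=\al{gl}(1)\oplus\al{gl}(3)\oplus\al a$, and $\n^+$ form a triangular decomposition.

It is not graded. All derivations of $W(4)$ are inner \cite[Proposition 5.1.2]{K}, and a grading derivation would commute with $\ft$. It would therefore lie in $\ad\ft$ and be scalar on each root space. But the root space of $\ep_1+\ep_2$ meets both $\al a\subseteq\fl$ and $\al b\subseteq\n^-$.
\end{example}

\begin{example}\label{ex2}
The functionals $(-1,-1,-2)$ and $(-1,-1,-\frac52)$ define the same parabolic subalgebra of $W(3)$. The first nilradical has class two and does not contain $\xi_1\xi_2\pd_3$, while the second contains it. Examples of this kind for $\al{spe}(n)$ appear in \cite{GY}.
\end{example}

\begin{example}\label{ex3}
Let $\g=W(n)$ or $S(n)$ with $n\ge6$. Put
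\[
\Lambda(\ep_1,\dots,\ep_6)=(-4,-4,-6,-9,-11,2),\qquad\Lambda(\ep_i)=0\ \text{ for } i>6.
\]
In the language of \S\ref{types}, there are $A$-atoms $a,a,b,c,d$ with values $4,4,6,9,11$, and one $B$-atom $e$ with value $2$. The sums of $A$-atoms of value at most $13$ are
\begin{equation}\label{values}
\begin{array}{c|cccccccc}
I&0&a&b&2a&c&a+b&d&a+c\\ \hline
\Lambda(I)&0&4&6&8&9&10&11&13\\
\rk I&0&1&2&2&3&3&4&4
\end{array}
\end{equation}
So the only elements of $\bar R$ on which $\Lambda$ vanishes are $\pm u_i$, where
\[
u_1=a+e-b,\quad u_2=b+e-2a,\quad u_3=c+e-d,\quad u_4=d+e-a-c.
\]

Let $s$ be the sign of $\Lambda$, except that $s=-$ on the roots with image $u_1$ or $u_2$, and $s=+$ on their negatives. We check \eqref{sum}. If $\Lambda$ is nonzero on one of three roots with zero sum, then it takes both signs on them, and these signs have not been changed. Otherwise the coefficients of $e$ show that the three images are $0,0,0$ or $u_i,-u_i,0$. So $s$ is a sign function.

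The parabolic set $P=\Delta\cap\{s\ge0\}$ is not principal. Indeed, in the identity
\[
(\ep_3+\ep_6-\ep_1)+(\ep_1+\ep_2+\ep_6-\ep_3)=(\ep_5+\ep_6-\ep_4)+(\ep_2+\ep_4+\ep_6-\ep_5)
\]
the two roots on the left lie in $\Delta\setminus P$, and the two on the right lie in $P$.

Finally, $N^+=\Delta\cap\{\Lambda>0\}$. By \eqref{values}, the functional $\rk$, with values $1,2,3,4,1$ on $a,b,c,d,e$, takes values between $1$ and $5$ on $N^+$. So $\n^+$ has class at most $5$. The chain $d+e\to c+e\to b+e\to a+e\to e\to0$ shows that the class is exactly $5$.
\end{example}

\end{document}
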